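\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf g}
\newcommand{\fa}{\mf a}
\newcommand{\fb}{\mf b}
\newcommand{\fk}{\mf k}
\newcommand{\fl}{\mf l}
\newcommand{\fp}{\mf p}
\newcommand{\fq}{\mf q}
\newcommand{\fs}{\mf s}
\newcommand{\ft}{\mf t}
\newcommand{\fz}{\mf z}
\newcommand{\gl}{\mf{gl}}
\newcommand{\fsl}{\mf{sl}}
\newcommand{\psl}{\mf{psl}}
\newcommand{\osp}{\mf{osp}}
\newcommand{\spe}{\mf{spe}}
\newcommand{\psq}{\mf{psq}}
\newcommand{\ev}[1]{{#1}_{\bar 0}}
\newcommand{\od}[1]{{#1}_{\bar 1}}
\newcommand{\la}{\lambda}
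\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[A criterion for the Super KW Property]
{The Super Kac--Weisfeiler Property for Lie Superalgebras with Reductive Even Part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zhao asked which restricted Lie superalgebras have the Super Kac--Weisfeiler Property. We answer this for the Lie superalgebras of all quasi-reductive supergroups when the characteristic $p$ is large relative to the dimension, and for an explicit class of them for every $p>2$. The answer is a condition of $\Fp$-rationality on the rank of the odd bracket along the dual of a maximal torus. For example, $\psq(n)$ with $n\ge3$ and $p\nmid n$ has the Property exactly when $n$ is odd or $n=4$.
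\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $\g=\ev\g\oplus\od\g$ be a restricted Lie superalgebra over an algebraically closed field $K$ of characteristic $p>2$. For $\chi\in\ev\g^*$, let $d_0$ and $d_1$ be the ranks of the form $B_\chi(x,y)=\chi([x,y])$ on $\ev\g$ and on $\od\g$. One says that $\g$ has the {\em Super KW Property} if, for every $\chi$, the number $p^{d_0/2}2^{\lceil d_1/2\rceil}$ divides the dimensions of all modules over the reduced enveloping superalgebra $U_\chi(\g)$. For Lie algebras of reductive groups this is the conjecture of Kac and Weisfeiler \cite{KW} that was proved by Premet \cite{Pr}.

The super version is due to Wang and Zhao, whose main theorem \cite[Theorem~5.6]{WZ1} asserts it for the basic classical Lie superalgebras. They treated nilpotent $p$-characters of $\fq(n)$ in \cite{WZ2}. Zhao \cite{Zh} relaxed the restrictions on $p$ by the deformation method of Premet and Skryabin \cite{PS}, which applies whenever $\chi$ is conjugate to all its nonzero multiples. Zeng and Shu \cite{ZS} studied whether the bound is attained.

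In \cite[Question~2.8]{WZ1} it is asked which Lie superalgebras have the Property. For Lie algebras of dimension less than $p$, Shi \cite{Shi} has recently answered the corresponding question; there the only obstruction is the choice of the $p$-map. We answer it for Lie superalgebras with reductive even part, where the $p$-map is the natural one and the obstruction lies in the odd bracket.

\subsection{}
Call $\g$ {\em quasi-reductive} if $\ev\g$ is the Lie algebra of a connected reductive group $G$ and the adjoint action of $\ev\g$ integrates to an action of $G$ by automorphisms of $\g$. Let $\ft$ be the Lie algebra of a maximal torus of $G$, and let $\fz$ be the even part of the center of $\g$. We regard $\ft^*$ as the space of functionals on $\ev\g$ that vanish on the root spaces.

We work with {\em standard} quasi-reductive Lie superalgebras (Definition~\ref{def:standard}). This means that $p$ is very good for $G$, that $\od\g$ is a semisimple $\ev\g$-module, and that the minimal ideals of $\g/\fz$ are of the kinds that occur in characteristic zero. {\em Every} quasi-reductive $\g$ is standard once $p$ is large relative to $\dim\g$ (Proposition~\ref{prop:large}).

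For $\la\in\ft^*$, let $\langle\la\rangle$ be the smallest subspace of $\ft^*$ that is defined over $\Fp$ and contains $\la$. Put
\[
d(\la)=\text{rank of $B_\la$ on $\od\g$},\qquad
\bar d(\la)=\max\{d(\la')\mid \la'\in\langle\la\rangle\}.
\]
Let $\Omega\subset\fz^*$ consist of the restrictions of those $\xi\in\ev\g^*$ for which $B_\xi$ has odd rank on the odd part of some basic or periplectic minimal ideal of $\g/\fz$. Our main result is the following.

\begin{theorem}\label{th:main}
A standard Lie superalgebra $\g$ has the Super KW Property if and only if
\begin{enumerate}
\item[(i)] $\lceil d(\la)/2\rceil=\lceil\bar d(\la)/2\rceil$ for all $\la\in\ft^*$, and
\item[(ii)] $d(\la)=\bar d(\la)$ for all $\la\in\ft^*$ with $\la|_\fz\in\Omega$.
\end{enumerate}
\end{theorem}

Thus the Property, for all $p$-characters at once, can be read off from a matrix of linear forms on $\ft^*$. It holds whenever $d=\bar d$, that is, whenever the rank loci of this matrix are unions of subspaces defined over $\Fp$. If $d$ takes only even values, for instance if the Cartan subalgebra of $\g$ is even, this condition is also necessary.

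The set $\Omega$ is explicit. It is all of $\fz^*$ if some minimal ideal of $\g/\fz$ is $\osp(m|2n)$ with $m\neq2$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$. Otherwise only central extensions of $\psl(2|2)$ and $\spe(4)$ contribute to it; see Section~\ref{sec:special}.

\begin{corollary}\label{cor:simple}
The simple Lie superalgebras in Table~1 below have the Super KW Property, with exactly these exceptions: $\psq(n)$ for even $n\ge6$, and $D(2,1;\alpha)$ for $\alpha\notin\Fp$.
\end{corollary}

In particular $\alpha\in\Fp$ has to be assumed in \cite[Theorem~5.6]{WZ1}. The proof of \cite[Lemma~5.4]{WZ1} takes the coroot of an isotropic root to be toral, and this needs $\alpha\in\Fp$.

We do not treat non-reductive even parts, nor the non-standard algebras that occur for small $p$, and the bound on $p$ in Proposition~\ref{prop:large} is not explicit.

\subsection{}
The power of $p$ in the Property is supplied by Premet's theorem for $\ev\g$, so the problem concerns the power of $2$. The Morita reduction of \cite{WZ1} to nilpotent $p$-characters is not available, because the stabilizer of a semisimple $p$-character need not be a Levi subalgebra.

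Section~\ref{sec:basic} provides two substitutes. The first is a contraction which splits off the Clifford algebra of a nilpotent part of $\chi$ and retains a subalgebra carrying the rest of $\chi$. It refines the degenerations of \cite{PS, Zh} by means of the Weil representation, which is also used in \cite{Shi}. The second is a divisibility of formal characters. It uses the homology of a square-zero odd element \cite{DS} and freeness over exterior algebras, as in \cite{BKN}; the factors that appear are those of the generic character formula of \cite{PeS}.

In Section~\ref{sec:structure} we decompose $\g$ into commuting pieces, following the structure theory of Elduque \cite{El} and Serganova \cite{Se}. Sections~\ref{sec:lower} and~\ref{sec:queer} give lower bounds for the pieces, and Section~\ref{sec:small} gives upper bounds. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and Corollary~\ref{cor:simple} in Section~\ref{sec:simple}.

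\subsection{}
Algebras, ideals and modules are $\Z_2$-graded and finite dimensional. We write $\lceil a\rceil$ for the least integer $\ge a$ (it is denoted $\lfloor a\rfloor$ in \cite{WZ1}), and $v_2$ for the $2$-adic valuation. A simple associative superalgebra is of type $M$, with dimension $n^2$ and simple module of dimension $n$, or of type $Q$, with dimension $2n^2$ and simple module of dimension $2n$. Only in type $Q$ does the simple module have an odd automorphism.

For a space $V$ of odd elements, $\rk_\chi V$ is the rank of $B_\chi$ on $V$. For every subspace $V'\subset V$,
\begin{equation}\label{eq:rank}
\rk_\chi V\le 2\codim V'+\rk_\chi V',
\end{equation}
with equality if $V'$ is the orthogonal of an isotropic subspace.

A torus $\ft$ has a basis of toral elements $h=h^{[p]}$. A subspace of $\ft$ or $\ft^*$ is {\em rational} if it is defined over $\Fp$ with respect to this basis. Define $F:\ft^*\to\ft^*$ by $(F\la)(h)=\la(h)^p$ for toral $h$, and put $\wp\la=\la-F^{-1}\la$. The one-dimensional $\ft$-module of weight $\la$ has $p$-character $\wp\la$.

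\section{Basic results on the power of $2$}\label{sec:basic}

\subsection{The invariant $\delta$}
For an associative superalgebra $A$, let $\delta(A)$ be the minimum of $v_2(\dim B)$ over the simple quotients $B$ of $A$. The Clifford algebra of a form of rank $r$ has $\delta=r$.

In this section $\fa$ is any restricted Lie superalgebra and $\fz$ is a central torus in it. We fix $\mu\in\fz^*$, and consider only $p$-characters $\chi$ extending $\wp\mu$ and restricted subalgebras containing $\fz$. Let $U_{\chi,\mu}(\fa)$ be the quotient of $U_\chi(\fa)$ in which $\fz$ acts by $\mu$, and put $\delta_\chi(\fa)=\delta(U_{\chi,\mu}(\fa))$.

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item[(a)] The largest power of $2$ dividing the dimensions of all $A$-modules is $2^{\lceil\delta(A)/2\rceil}$. For bimodules it is $2^{\delta(A)}$.
\item[(b)] $\delta(A\otimes A')=\delta(A)+\delta(A')$. If there is a unital homomorphism $A\to A'$, then $\delta(A)\le\delta(A')$.
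\item[(c)] If $\mathcal A$ is a $K[[t]]$-order in $A\otimes K((t))$, then $\delta(A)\ge\delta(\mathcal A/t\mathcal A)$.
\item[(d)] If $\fk\subset\fa$ is a restricted subalgebra, then
$\delta_\chi(\fk)\le\delta_\chi(\fa)\le\delta_\chi(\fk)+2\dim\od\fa/\od\fk$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simple module $M$ of a simple superalgebra $B$ has $v_2(\dim M)=\lceil v_2(\dim B)/2\rceil$, and a tensor product of simple superalgebras is simple. This gives (a) and the first part of (b). The rest of (b) follows by restricting bimodules.

For (c), let $B$ be a simple quotient of $A$. The image of $\mathcal A$ in $B\otimes K((t))$ reduces modulo $t$ to a bimodule of dimension $\dim B$. For the upper bound in (d), induce a bimodule on both sides and use the PBW theorem.
\end{proof}

\subsection{Two contractions}

\begin{lemma}\label{lem:contract}
Let $\fa=\bigoplus_i\fa(i)$ be a $\Z$-grading with $\fz\subset\fa(0)$ and $\ev{\fa(i)}^{[p]}\subset\fa(pi)$. Let $\chi=\eta+e$, where $\eta$ is supported on $\fa(0)$ and $e$ on $\fa(-2)$.
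\begin{enumerate}
\item[(a)] $\delta_\chi(\fa)\ge\delta_\eta(\fa)$.
\item[(b)] If $\fk\subset\fa(0)$ is a restricted subalgebra with $e([\fk,\fa])=0$, then
$\delta_\chi(\fa)\ge\rk_e\od\fa+\delta_\eta(\fk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:delta}(c). The elements $t^{-i}x$ with $x\in\fa(i)$ generate an order whose reduction is $U_{\eta,\mu}(\fa)$. This proves (a).

For (b), put $\tilde x=t^{i+1}(x-e(x))$ for $x\in\fa(i)$. For $u\in\fk$, and with $x$ even in the last formula, we have
\[
[\tilde x,\tilde y]=t\,\widetilde{[x,y]}+e([x,y]),\qquad
[u,\tilde x]=\widetilde{[u,x]},\qquad
\tilde x^p=t^{p-1}\widetilde{x^{[p]}}+t^p\eta(x)^p .
\]
Hence $\fk$ and the $\tilde x$ generate an order. Let $B$ be a simple quotient of its reduction, and let $\fa_e$ be the radical of $B_e$ on $\fa$. The $\tilde x$ with $x\in\fa_e$ generate a nilpotent ideal of the reduction, so they vanish in $B$. Therefore the $\tilde x$ generate in $B$ the Weyl--Clifford algebra $C$ of $\fa/\fa_e$, with $\tilde x^p=0$ for even $x$. It is central simple, and $\delta(C)=\rk_e\od\fa$. So $B=C\otimes B'$, where $B'$ is the supercentralizer of $C$.

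The symmetrized quadratic elements define a homomorphism $\sigma:\osp(\fa/\fa_e)\to C$ which implements the natural action on $C$. For even $u$, the element $\sigma(u)^p-\sigma(u^{[p]})$ is a scalar. It is $p$-semilinear in $u$ and invariant under the product of the symplectic and orthogonal groups, so it is zero. Now $\fk$ maps to $\osp(\fa/\fa_e)$, and $u\mapsto u-\sigma(u)$ defines a homomorphism $U_{\eta,\mu}(\fk)\to B'$. Thus $\delta(B)\ge\rk_e\od\fa+\delta_\eta(\fk)$.
\end{proof}

\subsection{Freeness and formal characters}
Let $P\subset\od\fa$ be a subspace with $[P,P]=0$. For a simple $U_{\chi,\mu}(\fa)$-module $M$, put
\[
X_P(M)=\{x\in P\mid \ker x\neq\im x\text{ on }M\}.
\]

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item[(a)] For $x\in P$, the space $[x,\od\fa]$ commutes with $x$ and acts by zero on $\ker x/\im x$.
\item[(b)] Suppose that $X_P(M)$ lies in a closed cone of codimension $r$ in $P$. Then $M$ is free over the exterior algebra of an $r$-dimensional subspace of $P$, and the simple quotient $B$ belonging to $M$ has $v_2(\dim B)\ge2r$.
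\item[(c)] Let $P'\subset\od\fa$ satisfy $[x,y]^{[p]}\in[x,P']$ for all $x\in P$, $y\in P'$. Then {\rm(b)} applies with $r$ the rank of $B_\chi$ on $P\times P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $x^2=0$. For (b), choose a subspace $P_0$ of dimension $r$ that meets the cone only in $0$. A finite module over an exterior algebra is free if every nonzero linear element has kernel equal to its image \cite[Theorem~3.1]{AAH}. So $M$ is free over $\Lambda(P_0)$, and $\dim M=2^r\dim M/P_0M$. In type $Q$ the last factor is even, and the bound follows in both types.

In (c), let $x\in X_P(M)$ and $z\in[x,P']$. By (a), $\chi(z)^p=z^p-z^{[p]}$ acts by zero on a nonzero space. So $X_P(M)$ lies in the kernel of the pairing.
\end{proof}

Let an algebraic torus $S$ act on $\fa$ by restricted automorphisms that fix $\fz$ pointwise and fix $\chi$. Every simple $U_{\chi,\mu}(\fa)$-module $M$ has a compatible grading by the character group $X(S)$, unique up to shift \cite{GG}. It therefore has a formal character $\ch M\in\Z[X(S)]$. If $M$ is free over the exterior algebra of an $r$-dimensional space of weight $\alpha$, then $(1+e^\alpha)^r$ divides $\ch M$. Such divisors are coprime for non-proportional weights, so they may be multiplied together.

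\begin{lemma}\label{lem:char}
Suppose that each $\ch M$ is divisible by a product of $k$ factors $1+e^\alpha$ with $\alpha\neq0$. Then $\delta_\chi(\fa)\ge2k+\delta_\chi(\fa^S)$.
\end{lemma}

\begin{proof}
Put $j=0$ if $M$ is of type $M$, and $j=1$ if it is of type $Q$. An odd automorphism of $M$ has degree $0$. So each weight space is a module over the tensor product of $U_{\chi,\mu}(\fa^S)$ with a Clifford algebra of rank $j$. Hence $\ch M$ is divisible by $2^b$, where $b=\lceil(\delta_\chi(\fa^S)+j)/2\rceil$. The factors $1+e^\alpha$ are prime to $2$ in $\Z[X(S)]$, so $2^{k+b}$ divides $\dim M$. Finally, the simple quotient $B$ belonging to $M$ has $v_2(\dim B)=2v_2(\dim M)-j$.
\end{proof}

\begin{lemma}\label{lem:ss}
Let $V_\alpha$ be the $S$-weight spaces of $\od\fa$, and let $\ft\supset\fz$ be a torus in $\ev\fa$ containing $[V_\alpha,V_{-\alpha}]$ for all $\alpha$. Suppose that $[V_0,V_0]$ commutes with $V_0$, that $[V_\alpha,V_\alpha]=0$ for $\alpha\ne0$, and that proportional nonzero weights are equal up to sign. For $\la\in\ft^*$, let $r_\alpha(\la)$ be the rank of $B_\la$ on $V_\alpha\times V_{-\alpha}$. Then
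\[
\delta_\chi(\fa)\ge\min_\la\rk_\la V_0+2\sum_{\pm\alpha\ne0}\min_\la r_\alpha(\la),
\]
where the sum is over pairs of opposite weights, and the minima are over all $\la$ with $\wp\la=\chi|_\ft$ and $\la|_\fz=\mu$.
\end{lemma}

\begin{proof}
The torus $\ft$ acts semisimply on $M$, with weights among these $\la$. If $\alpha\ne0$ and $x\in X_{V_\alpha}(M)$, then one of the weights vanishes on $[x,V_{-\alpha}]$, by Lemma~\ref{lem:free}(a). So Lemma~\ref{lem:free}(b) applies with $r=\min r_\alpha(\la)$. The subalgebra generated by $V_0$ is a quotient of the product of the Clifford algebras of the forms $B_\la|_{V_0}$. Now use Lemmas~\ref{lem:char} and~\ref{lem:delta}(b).
\end{proof}

\section{The structure of standard Lie superalgebras}\label{sec:structure}

\subsection{Standard Lie superalgebras}
In Table~1, $\spe(n)$ and $\psq(n)$ are the simple periplectic and queer Lie superalgebras, both with even part $\fsl(n)$. The symbol $\Lambda(k)$ denotes the exterior algebra on $k$ generators.

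\medskip
\begin{center}
\begin{tabular}{|c|l|}
\hline
Type I & $\fsl(m|n)$ modulo its center, $m+n\ge3$, $p\nmid mn$;\\
& $\osp(2|2n)$; \quad $\spe(n)$, $n\ge3$, $p\nmid n$\\
\hline
Type II & $\osp(m|2n)$, $m\ne2$; \quad $D(2,1;\alpha)$; \quad $F(4)$ and $G(3)$, $p>3$\\
\hline
Queer & $\psq(n)$, $n\ge3$, $p\nmid n$\\
\hline
Takiff & $\fs\otimes\Lambda(1)$, $\fs$ a simple Lie algebra\\
\hline
\end{tabular}

\smallskip
TABLE 1: the minimal ideals
\end{center}
\medskip

\begin{definition}\label{def:standard}
A quasi-reductive $\g$ is {\em standard} if $p$ is very good for $G$, the $\ev\g$-module $\od\g$ is semisimple, and every nonabelian minimal ideal of $\g/\fz$ with nonzero odd part appears in Table~1.
\end{definition}

\begin{proposition}\label{prop:large}
For each $N$ there is $p(N)$ such that every quasi-reductive $\g$ of dimension at most $N$ in characteristic $p\ge p(N)$ is standard.
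\end{proposition}

\begin{proof}
A large $p$ is very good. A $G$-module of dimension at most $p$ is semisimple \cite{J1}, hence semisimple over $\ev\g$. Suppose that the last condition fails for a sequence of primes tending to infinity. Take an ultraproduct of the algebras $\g/\fz$. It is a Lie superalgebra over an algebraically closed field of characteristic zero, semisimple as a module over its even part. The offending ideals give a nonabelian minimal ideal $\mf i$ of it with $\od{\mf i}\neq0$.

By \cite{Ch}, $\mf i\cong\fs\otimes\Lambda(k)$ for a simple Lie superalgebra $\fs$. The even part of $\fs\otimes\Lambda(k)^{>0}$ acts both nilpotently and semisimply on $\mf i$, so it is zero. Thus either $k=1$ and $\fs$ is even, or $\mf i$ is classical simple. By Kac's classification \cite{Kac}, $\mf i$ is in Table~1. An isomorphism is a solution of finitely many polynomial equations, so almost all the offending ideals are in Table~1. This is a contradiction.
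\end{proof}

{\bf From now on $\g$ is standard.} Then $\ev\g$ is the direct sum of its center and of simple ideals, and $\fz$ is a rational subspace of $\ft$.

\subsection{The components}
The {\em components} $\fa_j$ of $\g$ are the preimages of the minimal ideals in Definition~\ref{def:standard}. Let $V_j$ be the odd part of $\fa_j$, let $\fs_j$ be the semisimple part of its even part, and put $\ft_j=\ft\cap\fs_j$. Choose an $\ev\g$-stable complement $W$ to $\bigoplus V_j$ in $\od\g$. In characteristic zero the next statement is part of \cite[Theorem~6.9]{Se}; see also \cite{El}.

\begin{proposition}\label{prop:structure}
Distinct components commute, $W$ commutes with their even parts, and $[W,W]\subset\fz$. If $\fa_j$ is of type I or II, then $[W,V_j]=0$. Otherwise each $w\in W$ acts on $V_j$ as a multiple of the $\fs_j$-isomorphism $V_j\to\fs_j$.
\end{proposition}

\begin{proof}
The $\fs_j$-module $V_j$ has no trivial summand, so it has no nonzero invariant pairing with a trivial module. It therefore suffices to work modulo $\fz$. Let $\mf i$ be the sum of the ideals $\fa_j/\fz$. They commute, being minimal, and $[\ev{\mf i},W]\subset\mf i\cap W=0$. So $\ad w$ is an $\fs_j$-homomorphism from $V_j$ to the even part of $\fa_j/\fz$. The adjoint module occurs in $V_j$ only in the queer and Takiff cases. This gives the last two assertions.

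A product of two operators $\ad w$ vanishes on $\mf i$. Hence $\fk=[W,W]$ centralizes $\mf i$, and $\fk+[\fk,W]$ is an ideal centralizing $\mf i$. Suppose it contains a minimal ideal $\mf j$. If $\mf j$ is nonabelian, then it is even. So it commutes with $\od\g$, and thus with $\fk\supset\mf j$, which is absurd. If $\mf j$ is abelian, then $\ev{\mf j}$ acts both semisimply and nilpotently, so it is zero. Then $[\mf j,\od\g]=0$, whence $[\fk,\mf j]=0$. But $[\fk,W]$ has no $\fk$-invariants, by semisimplicity. Hence $\fk=0$.
\end{proof}

Let $\fb$ be the sum of $\fz$, $W$, and the queer and Takiff components. The components and $\fb$ are restricted subalgebras. Lemma~\ref{lem:delta}(b),(d) gives, for every $\mu$ and $\chi$,
\begin{equation}\label{eq:add}
\delta_\chi(\g)=\delta_\chi(\fb)+\sum_j\delta_\chi(\fa_j),\qquad
\rk_\chi\od\g=\rk_\chi\od\fb+\sum_j\rk_\chi V_j,
\end{equation}
where the sums run over the components of types I and II.

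\subsection{The brackets}\label{sec:brackets}
The part of the bracket on $V_j$ with values in the center of $\ev\g$ is an invariant symmetric form. Listing these forms by Schur's lemma gives the following description. We call the components $\psl(2|2)$ and $\spe(4)$ {\em special}.

In type II, and for $\spe(n)$ with $n\ne4$, there is no such form, and $[V_j,V_j]=\fs_j$. For the other non-special components of type I there is one form up to a scalar. It gives a homomorphism $\iota$ from $\fsl(m|n)$ or $\osp(2|2n)$ to $\fa_j$ which is bijective on odd parts.

For $\spe(4)$ we have $V_j=V^+\oplus V^-$, the symmetric and the skew $4\times4$ matrices. The only new bracket is $[y,y]=\operatorname{Pf}(y)c$ on $V^-$, where $c\in\fz$.

For $\psl(2|2)$ we have $V_j=K^2\otimes K^2\otimes E$, where $(E,\omega)$ is a symplectic plane. The central term is the product of the symplectic forms on the two factors $K^2$ with a symmetric map $\mathbf c:E\times E\to\fz$.

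For each queer component we get a homomorphism $\iota_j:\gl(n_j)\to\ev\g$ with $\iota_j(I)\in\fz$, such that $[x,x]=2\iota_j(x^2)$ on $V_j=\fsl(n_j)$. We absorb the action of $w\in W$ by adding a scalar matrix to $x$. Then $\od\fb$ becomes the space of tuples $v=((x_j),(y_j),w)$ with $w\in W$ and
\[
x_j\in\gl(n_j),\ \ \tr x_j=\phi_j(w)\quad(j\text{ queer}),\qquad y_j\in\fs_j\quad(j\text{ Takiff}),
\]
and its bracket is given by
\begin{equation}\label{eq:bracket}
\tfrac12[v,v]=\sum_{j\text{ queer}}\iota_j(x_j^2)+\sum_{j\text{ Takiff}}\big(\phi_j(w)y_j+(y_j,y_j)c_j\big)+q(w).
\end{equation}
Here $\phi_j\in W^*$, $c_j\in\fz$, the map $q:W\to\fz$ is quadratic, and $(\cdot,\cdot)$ is a nondegenerate invariant form on $\fs_j$. The algebra $\fs_j$ acts on $x_j$ or $y_j$ by commutators.

The simply connected group of $\fs_j$ acts on $\fa_j$ and on $\fb$. We use it freely to conjugate $p$-characters, and denote by $T_j$ its maximal torus with Lie algebra $\ft_j$.

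\subsection{The rank function}\label{sec:rank}
For a nonzero weight $\alpha$ of $T_j$ on $V_j$, define $r_\alpha(\la)$ as in Lemma~\ref{lem:ss}. Let $H\subset\od\fb$ consist of the tuples with all $x_j$ diagonal and all $y_j\in\ft_j$, and put $f(\la)=\rk_\la H$. Then
\begin{equation}\label{eq:d}
d=f+2\sum_{\pm\alpha}r_\alpha,\qquad \lceil d/2\rceil=\lceil f/2\rceil+\sum_{\pm\alpha}r_\alpha .
\end{equation}

For each function $h$ occurring here, the sets $\{h\le k\}$ are closed cones. Define $\bar h$ in the same way as $\bar d$, and call $h$ {\em rational} if $h=\bar h$. There are only finitely many rational subspaces, so this says that all irreducible components of the sets $\{h\le k\}$ are rational subspaces. The number $\bar h(\la)$ is the generic value of $h$ on $\langle\la\rangle$. Hence a sum is rational exactly when each summand is. In particular, condition (i) of Theorem~\ref{th:main} says that $\lceil f/2\rceil$ and all the $r_\alpha$ are rational. Since $\wp\la\in\langle\la\rangle$, we have
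\begin{equation}\label{eq:wp}
h(\wp\la)\le\bar h(\la).
\end{equation}

\begin{lemma}\label{lem:cone}
Let $C$ and $Z$ be closed cones in $\ft^*$ with $C$ irreducible and $\wp(C)\subset Z$. Then $C\subset Z$. If $C$ is an irreducible component of $Z$, then $C$ is a rational subspace.
\end{lemma}

\begin{proof}
The map $\wp$ is continuous, so $\wp(C)$ lies in one irreducible component $C'$ of $Z$. For $\la\in C$, the closed cone $C'$ contains $\la-\tau^{1/p-1}F^{-1}\la$ for all $\tau\ne0$. So it contains the span of $\la$ and $F^{-1}\la$, and $C\subset C'$.

If $C=C'$, it follows that $FC=C$ and that $C$ is stable under all operators $aF+b$. Every additive polynomial over $K$ is a composite of additive polynomials of degree at most $p$, so every polynomial in $F$ is a product of such operators. Hence $C$ contains the span of the $F^i\la$, which is $\langle\la\rangle$. Thus the irreducible set $C$ is a finite union of rational subspaces.
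\end{proof}

\section{Lower bounds for components of types I and II}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Suppose that all the $r_\alpha$ are rational. Let $\fa$ be a component of type I or II, with odd part $V$. Then $\delta_\chi(\fa)\ge\rk_\chi V$. The inequality is strict if $\rk_\chi V$ is odd and $\mu\notin\Omega$.
\end{proposition}

The proof occupies the next three subsections.

\subsection{Non-special components of type I}\label{sec:typeI}
Here $V=V^+\oplus V^-$ with both summands abelian, so $\rk_\chi V$ is twice the rank of $B_\chi$ on $V^+\times V^-$. It suffices to check the hypothesis of Lemma~\ref{lem:free}(c).

First, $\iota$ is restricted. Indeed, the image of an odd coroot is $h+\zeta$, where $h\in\ft_j$ is toral and nonzero, and $\zeta$ is the image of a toral generator of the center of the even part. The line $K(h+\zeta)$ is rational because $r_\alpha$ is, so $\zeta$ is toral.

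For $\fsl(m|n)$ and $\spe(n)$ the hypothesis now follows from the matrix identity
\begin{equation}\label{eq:power}
[x,y]^p=[x,(yx)^{p-1}y],\qquad x\in V^+,\ y\in V^-,
\end{equation}
in which $(yx)^{p-1}y\in V^-$. For $\osp(2|2n)$, every nonzero $x\in V^+$ is conjugate to a root vector. Then $[x,V^-]$ is a Lie algebra spanned by a toral coroot and by root vectors, so it is restricted.

\subsection{Components of type II}\label{sec:typeII}
For a root $\gamma$, let $h_\gamma$ span $[\fa_\gamma,\fa_{-\gamma}]$. We need the following fact, which also holds for $\fsl(m|n)$ and $\osp(2|2n)$.

\smallskip
(L) {\em The sets of roots $\{\gamma\mid\la(h_\gamma)=0\}$, for $\la\in\ft^*$, are exactly the intersections of the root system with subspaces of its $\mathbb Q$-span.}
\smallskip

Indeed, by the invariant form (that of $\gl(m|n)$ in type $A$), these are the sets of roots vanishing on an element of the Cartan subalgebra. In the usual coordinates, the nonzero minors of the matrix of roots are units of $\Z[1/2]$, or of $\Z[1/6]$ for $F(4)$ and $G(3)$. So a set of roots has the same rank over $\mathbb Q$ and over $K$. Thus (L) holds, and it says that stabilizers of elements of $\ft^*$ are the Levi subalgebras.

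After conjugation, $\chi=s+e$ is a Jordan decomposition with $s\in\ft^*$ and with $e$ supported in degree $-2$ for a cocharacter of $T_j$ \cite[\S5]{J2}. By (L), the stabilizer $\fl$ of $s$ is $\fa^S$ for a subtorus $S\subset T_j$. Let $k$ be the number of pairs $\pm\gamma$ of odd roots outside $\fl$. Then $\rk_\chi V=2k+\rk_e\od\fl$. Lemma~\ref{lem:contract}(b), with $\fk=\fz$, gives $\delta_\chi(\fl)\ge\rk_e\od\fl$. By Lemma~\ref{lem:char}, it remains to show that the product of the $k$ factors $1+e^\gamma$ divides the $S$-character of every simple module.

Reducing an $S$-graded lattice over the order of Lemma~\ref{lem:contract}(a) preserves this character. So we may assume $\chi=s$, and prove the divisibility for the $T_j$-character of a simple module $M$. Let $\gamma$ be an odd root outside $\fl$. Since $Kh_\gamma$ is rational and $s(h_\gamma)\neq0$, the element $h_\gamma$ is invertible on $M$. If $\gamma$ is isotropic, then $M$ is free over $\Lambda(\fa_\gamma)$ by Lemma~\ref{lem:free}. Otherwise $2\gamma$ is a root, and the reduced enveloping algebra of the corresponding $\fsl(2)$ is semisimple. So for $0\ne x\in\fa_\gamma$, all Jordan blocks of $x^2$ have size $p$, and $M$ is free over $K[x]/(x^{2p})$. In both cases $1+e^\gamma$ divides $\ch M$, and these factors are coprime.

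The rank $\rk_\chi V$ does not depend on $\chi|_\fz$. If it is odd, then $\Omega=\fz^*$, so there is nothing more to prove.

\subsection{The special components}\label{sec:special}
For $\spe(4)$, each nonzero function $r_\alpha$ is, up to numbering, the rank of
\begin{equation}\label{eq:spe}
\begin{pmatrix}\la(c)&\la_1-\la_2\\ \la_3-\la_4&0\end{pmatrix}.
\end{equation}
It is rational if and only if $Kc$ is rational. We put $\ell=0$ in this case.

For $\psl(2|2)$, the weights of $V$ are $\pm\alpha,\pm\beta$. The number $r_\alpha(\la)$ is the rank of the form $\la(h_\alpha)\omega+\la\circ\mathbf c$ on $E$, where $h_\alpha\in\ft_j$ is toral. The elements $h_\alpha\pm h_\beta$ are nonzero multiples of the two even coroots. The determinant of the form is $\la(h_\alpha)^2+\det(\la\circ\mathbf c)$, and by rationality it is a product of rational linear forms. So $\det(\la\circ\mathbf c)=-\la(\ell)^2$ for a toral $\ell\in\fz$, possibly zero.

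A linear space of binary quadratic forms on which the discriminant is a square has a common zero. So $E$ has a symplectic basis $e_1,e_2$ with $\mathbf c(e_1,e_1)=0$, and we may assume $\mathbf c(e_1,e_2)=\ell$. Let $V^+$ and $V^-$ be the copies of $K^2\otimes K^2$ belonging to $e_1$ and $e_2$. Then $V^+$ is abelian, and $[y,y]=\det(y)c$ on $V^-$ for some $c\in\fz$. The bracket on $V^+\times V^-$ is that of $\fsl(2|2)$, with the identity matrix replaced by a nonzero $\Fp$-multiple of $\ell$. The space $K\ell+Kc$ is rational, because $\{r_\alpha=0\}$ is.

In both cases, let $N\subset V^-$ be the orthogonal of $V^+$. By \eqref{eq:rank}, \eqref{eq:power} and Lemma~\ref{lem:free},
\[
\rk_\chi V=2\dim V^-/N+\rk_\chi N,\qquad \delta_\chi(\fa)\ge2\dim V^-/N .
\]
So we may assume that $\chi(c)\ne0$ and that $N$ contains an invertible matrix. For $\spe(4)$ this says that the matrix of $\chi|_{\fsl(4)}$ is self-adjoint for a symplectic form, so it is conjugate to $Y\oplus Y$ with $Y\in\fsl(2)$. For $\psl(2|2)$, the space $N$ consists of the intertwiners of the two $2\times2$ matrices representing $\chi$. So these are conjugate and $\chi(\ell)=0$; let $Y$ be their traceless part.

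If $Y$ is semisimple, we may assume $\chi\in\ft^*$. Then $\rk_\chi V$ is even, and the bound follows from Lemma~\ref{lem:ss} and \eqref{eq:wp}.

If $Y$ is nilpotent and nonzero, then $\dim N=2$ and $\rk_\chi N=1$. So $\rk_\chi V$ is $9$ for $\spe(4)$ and $5$ for $\psl(2|2)$. These are the only odd ranks. Hence the contribution of $\fa$ to $\Omega$ is
\begin{equation}\label{eq:Omega}
\{\mu\in\fz^*\mid\mu(\ell)=0,\ \mu(c)\ne0\}.
\end{equation}

Suppose that $\mu(\ell)=0$. Then $\mu(c)\ne0$, since $K\ell+Kc$ is rational and $\chi(c)\ne0$; so $\mu\in\Omega$. Consider the abstract Lie superalgebra $\fa'=V\oplus\fs_j\oplus Kc$ with the above brackets, $\ell=0$ and $c^{[p]}=0$. The algebra $U_{\chi,\mu}(\fa)$ is a quotient of $U_{\chi'}(\fa')$, where $\chi'=\chi$ on $\fs_j$ and $\chi'(c)=\mu(c)$. Give $V^\pm$ degree $\pm1$ and $c$ degree $-2$, and add the grading by a cocharacter for which $\chi|_{\fs_j}$ is supported in degree $-2$. Then $\chi'$ is supported in degree $-2$. Lemma~\ref{lem:contract}(b), with $\fk=\fz=0$, gives $\delta_\chi(\fa)\ge\rk_{\chi'}V=\rk_\chi V$.

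Suppose that $\mu(\ell)\ne0$, so that the component is $\psl(2|2)$. For invertible $x\in V^+$, the element $[x,x^{-1}]$ acts by a nonzero scalar. By Lemma~\ref{lem:free} and its proof, $X_{V^+}(M)$ consists of non-invertible intertwiners, and these form a line. Hence $\delta_\chi(\fa)\ge6>5$. This completes the proof of Proposition~\ref{prop:lower}.

\section{A lower bound for the queer and Takiff components}\label{sec:queer}

\begin{proposition}\label{prop:queer}
Suppose that all the $r_\alpha$ are rational. For every $\mu$ and $\chi$ there is $\la\in\ft^*$ with $\la|_\fz=\mu$ such that
\[
\delta_\chi(\fb)-\rk_\chi\od\fb\ \ge\ f(\la)-f(\wp\la)
\qquad\text{and}\qquad
\rk_\chi\od\fb\equiv f(\wp\la)\pmod2 .
\]
\end{proposition}

The proof passes through a sequence of smaller algebras and simpler $p$-characters. At each step the difference $\delta-\rk$ does not increase, and the parity of the rank is preserved.

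The functions $r_\alpha$ of $\fb$ record whether $\la$ vanishes on $\iota_j(E_{ii}+E_{ll})$ or on $c_j$. So each $Kc_j$ is rational. Since $n_j\ge3$, the argument of Section~\ref{sec:typeI} shows that each $\iota_j$ is restricted.

Write $\chi(\iota_j(x))=\tr(X_jx)$. After conjugation, every $X_j$ is in upper triangular Jordan form. We index the Jordan blocks $X_b$ of all the $X_j$ together, and drop the subscript of $\iota$. For each Takiff component we arrange that $\chi|_{\fs_j}=s_j+e_j$ is a Jordan decomposition, with $s_j\in\ft_j^*$ and with $e_j$ supported in degree $-2$ for a cocharacter of $T_j$. Let $s=\chi|_\ft$.

\subsection{Removing the off-diagonal blocks}
Let $S$ be the torus of matrices that are scalar on each Jordan block. Its nonzero weight spaces in $\od\fb$ are the off-diagonal blocks. They are abelian, and their weights are non-proportional up to sign. Opposite blocks satisfy \eqref{eq:power}. By Lemmas~\ref{lem:free}(c) and~\ref{lem:char}, we may replace $\fb$ by $\fb^S$. Now each $x_j$ is block diagonal, with blocks $x_b$.

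\subsection{Contracting the singular part}
Call a block $b$ {\em singular} if $X_b$ is nilpotent. Call a Takiff index $j$ {\em singular} if $\chi(c_j)=0$, $s_j=0$ and $e_j\ne0$. Let $e$ be the part of $\chi$ given by the singular $X_b$ and $e_j$, and put $\eta=\chi-e$. Grade the singular blocks by $\deg E_{il}=2(l-i)$, and the singular Takiff components by their cocharacters. Then $\eta$ and $e$ are as in Lemma~\ref{lem:contract}.

Let $I_b$ be the identity of the block $b$, and let $D_b=\operatorname{diag}(1,-1,1,\dots)$ in that block. Let $\od\fk$ consist of the tuples with
\[
x_b\in KD_b\quad(b\text{ singular}),\qquad y_j\in\ft_j,\ \ \phi_j(w)=0\quad(j\text{ singular}).
\]
Let $\ev\fk$ be spanned by $\fz$, the $\iota(I_b)$, the images of the nonsingular blocks, and the $\fs_j$ for nonsingular Takiff indices $j$. By \eqref{eq:bracket}, $\fk$ is a restricted subalgebra of degree $0$. For singular $b$ the matrix $D_b$ anticommutes with $X_b$, so $e([\fk,\fb^S])=0$.

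Let $P$ be spanned by the strictly lower triangular parts of the singular blocks and by the singular $V_j$. It is isotropic for $B_e$ and lies in the radical of $B_\eta$. Its orthogonal, for $B_e$ or equivalently for $B_\chi$, is
\[
P^\perp=\od\fk+P+\sum_{b\text{ singular}}D_bX_bK[X_b].
\]
The form $B_e$ vanishes on $P^\perp$, and the last two summands lie in the radical of $B_\eta$. So \eqref{eq:rank} gives $\rk_\chi\od\fb^S=\rk_e\od\fb^S+\rk_\eta\od\fk$, where the first term equals $2\codim P^\perp$. By Lemma~\ref{lem:contract}(b), we may replace $(\fb^S,\chi)$ by $(\fk,\eta)$.

\subsection{Passing to a semisimple $p$-character}
We claim that $\rk_\eta\od\fk=\rk_s\od\fk$. A nonsingular block enters the form only through the nondegenerate quadratic form $\tr(X_bx_b^2)$ and the functional $\tr x_b$. This functional is represented by the vector $X_b^{-1}$, whose norm is $\tr X_b^{-1}$. By Witt's theorem, replacing $X_b$ by its diagonal part does not change these data up to isomorphism.

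A nonsingular Takiff component contributes $\phi_j(w)\eta(y_j)+\chi(c_j)(y_j,y_j)$. If $\chi(c_j)\ne0$, completing the square shows that only the norm of $\eta|_{\fs_j}$ matters, and this is the norm of $s_j$. If $\chi(c_j)=0$, it matters only whether $\eta|_{\fs_j}$ is zero, and this happens exactly when $s_j=0$. The claim follows.

By Lemma~\ref{lem:contract}(a), we may now replace $\eta$ by $s$. Apply Lemma~\ref{lem:ss} to $\fk$, with $\ft'=\ft\cap\fk$ and with $S$ the product of the maximal tori of the nonsingular blocks and Takiff components. The zero weight space is $H'=H\cap\od\fk$. By \eqref{eq:wp}, we obtain $\la'\in\ft'^*$ with $\wp\la'=s|_{\ft'}$ and $\la'|_\fz=\mu$ such that
\begin{equation}\label{eq:Hprime}
\delta_\chi(\fb)-\rk_\chi\od\fb\ge\rk_{\la'}H'-\rk_sH',\qquad \rk_\chi\od\fb\equiv\rk_sH'\pmod2 .
\end{equation}

\subsection{Comparison with $f$}
In each singular block, group the positions into pairs $(1,2),(3,4),\dots$, leaving the last one unpaired if the size is odd. Let $H^\flat\subset H$ be defined by the equations $x_{ii}+x_{i+1,i+1}=0$ for these pairs and $\phi_j(w)=0$ for singular $j$.

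Consider the $\iota(E_{ii})$ for all positions of singular blocks except the last position of each, together with toral bases of the singular $\ft_j$. These toral elements are independent modulo $\ft'$, and $s$ vanishes on them. So $\la'$ extends to some $\la''\in\ft^*$ which vanishes on them and has $\wp\la''=s$. The space $H^\flat$ is spanned by $H'$ and by the vectors $E_{ii}-E_{i+1,i+1}$ for the pairs not containing a last position. These vectors lie in the radicals of $B_{\la''}$ and $B_s$ on $H$. Hence
\begin{equation}\label{eq:flat}
\rk_{\la''}H^\flat=\rk_{\la'}H',\qquad\rk_sH^\flat=\rk_sH'.
\end{equation}

Choose $a\in\ft^*$ with $Fa=a$ which vanishes on $\ft'$, takes the values $1,-1$ on the two elements $\iota(E_{ii})$ of each pair, and is nonzero on each singular $\ft_j$. Then $B_a$ vanishes on $H^\flat$. Take $\tau\in K$ with $\tau^p-\tau=1$, and put $\la=\la''+\tau a$. Then $\wp\la=s+a$.

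The vectors $E_{ii}-E_{i+1,i+1}$ for all pairs, together with the odd copies of the singular $\ft_j$, span a subspace of $H$ that is isotropic for $B_{s+a}$. Its orthogonal is $H^\flat$. So \eqref{eq:rank} gives
\[
f(\wp\la)=2\dim H/H^\flat+\rk_sH^\flat,\qquad f(\la)\le2\dim H/H^\flat+\rk_{\la''}H^\flat .
\]
Together with \eqref{eq:Hprime} and \eqref{eq:flat}, this proves Proposition~\ref{prop:queer}.

\section{Modules of small dimension}\label{sec:small}

\subsection{Semisimple $p$-characters}
Call $\la\in\ft^*$ {\em good} if it satisfies the following two conditions.
\begin{enumerate}
\item[(G1)] For each periplectic or special component, either $\la$ is regular for $\fs_j$, or $B_\la$ vanishes on $V_j$.
\item[(G2)] For each queer component, the coordinates $\la_i=\la(\iota_j(E_{ii}))$ include no triple $a,a,-a$ with $a\ne0$.
\end{enumerate}

\begin{proposition}\label{prop:good}
If $\la$ is good and $\mu=\la|_\fz$, then $\delta_{\wp\la}(\fa)\le\rk_\la\od\fa$ for $\fa=\fb$ and for each component $\fa$ of type I or II.
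\end{proposition}

\begin{proof}
We find a subspace $P\subset\od\fa$, and a parabolic subalgebra $\fq\supset\ft\cap\fa$ of $\ev\fa$ of which $\la$ is a character, such that
\[
[P,P]\subset\fq,\qquad[[P,P],P]\subset P^\perp\subset P .
\]
Let $\fp$ be the restricted subalgebra generated by $P$ and $\fz$. Then $U_{\wp\la,\mu}(\fp)$ maps to the Clifford algebra of $P/P^\perp$, with $\ev\fp$ acting by $\la$. Lemma~\ref{lem:delta}(d) and \eqref{eq:rank} give
\[
\delta_{\wp\la}(\fa)\le\dim P/P^\perp+2\codim P=\rk_\la\od\fa .
\]

For a component that is neither periplectic nor special, use (L) and take the odd part of a parabolic subalgebra whose Levi factor is the stabilizer of $\la$. If $B_\la$ vanishes on $V_j$, take $P=V_j$. For $\spe(n)$ and regular $\la$, take the symmetric matrices. For $\psl(2|2)$ and regular $\la$ we have $\la(h_\alpha)^2\ne\la(h_\beta)^2$. So we may assume $r_\beta(\la)=2$, and we take the sum of the weight spaces for $\beta$, $\alpha$ and $-\alpha$.

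Now let $\fa=\fb$. By (G2), the indices of each queer component can be arranged in blocks of three kinds: the zero coordinates, pairs $(a,-a)$ with $a\ne0$, and single indices. This can be done so that $\la_i+\la_l\ne0$ whenever $i$ and $l$ lie in different blocks. Let $P_0$ be spanned by the strictly block upper triangular matrices, the traceless matrices in each diagonal block, the positive root spaces of the Takiff $V_j$ with $\la(c_j)\neq0$, and the Takiff $V_j$ with $\la(c_j)=0$. It is isotropic.

Take $P=P_0^\perp$. For a tuple in $P$, each $x_j$ is block upper triangular and is traceless on the pairs, so $x_j^2$ is scalar on the pairs. If $\la(c_j)\ne0$, then $y_j$ lies in the Borel subalgebra. If $\la(c_j)=0$ and $\la(\ft_j)\neq0$, then $\phi_j(w)=0$. By \eqref{eq:bracket}, $[[P,P],P]\subset P_0$. Also $[P,P]$ lies in the parabolic subalgebra whose Levi factor is given by the zero blocks and the Takiff $\fs_j$ with $\la(\ft_j)=0$.
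\end{proof}

\subsection{$p$-characters of odd rank}

\begin{proposition}\label{prop:odd}
Let $\fa$ be a component with odd part $V$. Suppose either that $\fa$ is of type II, or that $\fa$ is special, its functions $r_\alpha$ are rational, and $\mu$ and $\wp\mu$ lie in the set \eqref{eq:Omega}. Then there is $\chi\in\ev\fa^*$ extending $\wp\mu$ such that $\rk_\chi V$ is odd and $\delta_\chi(\fa)\le\rk_\chi V$.
\end{proposition}

\begin{proof}
A component of type II has a Levi subalgebra $\fl$ whose odd part generates $\osp(1|2)$ or some $D(2,1;\alpha)$. For $\osp(2m+1|2n)$ and $G(3)$, use a non-isotropic odd root. For $\osp(2m|2n)$, use $\osp(4|2)$. For $F(4)$, use the roots in the span of $\varepsilon_1$, $\varepsilon_2+\varepsilon_3$ and the root of the factor $\fsl(2)$. By (L), $\fl$ is the stabilizer of some $s\in\ft^*$. For $\chi=s+e$ with $e\in\ev\fl^*$ nilpotent, parabolic induction gives $\delta_\chi(\fa)-\rk_\chi V\le\delta_\chi(\fl)-\rk_e\od\fl$, and the two ranks have the same parity.

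So it suffices to treat $\osp(1|2)$, $D(2,1;\alpha)$, $\psl(2|2)$ and $\spe(4)$. Put $k=1,3,3,5$ respectively. The center $\fz$ will always act by $\mu$, and we specify weights and $p$-characters on $\fs_j$ only. This algebra is a sum of copies of $\fsl(2)$, or is $\fsl(4)$; we write its elements as $2\times2$ block matrices in each factor. Let $\fq$ be the upper triangular parabolic subalgebra. Let $e$ correspond under the trace form to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in each factor, and let $\chi$ be given by $e$ and $\wp\mu$. Then $\rk_\chi V=2k-1$. For the special components this was computed in Section~\ref{sec:special}. For the other two, the kernel of $e$ on $K^2$ or $(K^2)^{\otimes3}$ has dimension $1$ or $3$.

There is a subalgebra $\fp=\fq\oplus\fz\oplus P$ with $\codim_VP=k$, having a character $\varpi$ defined over $\Fp$ which is nonzero on each factor. For $\osp(1|2)$, take a Borel subalgebra and its odd root. For $D(2,1;\alpha)$, take the minimal parabolic subalgebra of an odd simple root $\varpi$. In the special cases take $P=V^+\oplus Ky$, where $Ky\subset V^-$ is the isotropic line stabilized by $\fq$, and let $\varpi$ be its weight; here $[V^+,y]$ annihilates $y$ by the Jacobi identity.

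Let $\nu$ be half the supertrace of $\fp$ on $\fa/\fp$, and let $N$ be the $U_{\chi,\mu}(\fa)$-module induced from $\nu$. Then $v_2(\dim N)=k$. Let $\Pi$ denote the change of parity. We claim that
\begin{equation}\label{eq:Pi}
[N]=[\Pi N]
\end{equation}
in the Grothendieck group of modules with even morphisms. Granting this, the composition factors of $N$ of type $M$ come in pairs. If $\delta_\chi(\fa)\ge2k$, these have dimension divisible by $2^k$, and those of type $Q$ have dimension divisible by $2^{k+1}$. This contradicts $v_2(\dim N)=k$, so $\delta_\chi(\fa)\le2k-1$.

To prove \eqref{eq:Pi}, work over $K[[\tau]]$ and choose $t\in\tau K[[\tau]]$ with $t^p-t=\tau^p$. Let $N_\pm$ be the lattices with $p$-characters $e\pm\tau\varpi$ induced from the characters $\nu\pm t\varpi$ of $\fp$. Both reduce to $N$. In each factor, the two $p$-characters are matrices
\[
\begin{pmatrix}b\tau&1\\0&-b\tau\end{pmatrix}\quad\text{and}\quad
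\begin{pmatrix}-b\tau&1\\0&b\tau\end{pmatrix},\quad\text{conjugate under}\quad
\begin{pmatrix}1&0\\2b\tau&1\end{pmatrix}.
\]
The conjugating element reduces to the identity. After twisting $N_-$ by it, it suffices to prove $[N_+]=[\Pi N_-]$ over an algebraic closure of $K((\tau))$.

There the $p$-character is conjugate to $\tau\varpi$. The stabilizer of $\tau\varpi$ is connected, so the choice of a conjugating element does not affect classes of modules. We use the unipotent radical of $\fq$ and an element $w$ that interchanges the two blocks in each factor. The modules become
\[
\operatorname{Ind}_\fp(t\varpi+\nu)\qquad\text{and}\qquad\operatorname{Ind}_{w\fp}(t\varpi-\nu).
\]
Grade them by $X(T_j)$ so that $\ft_j$ acts in degree $\gamma$ by $t\varpi+\gamma$, and record parity by a variable $\epsilon$ with $\epsilon^2=1$. For a lift $\tilde\nu$ of $\nu$, the first module has character
\[
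e^{\tilde\nu}\prod_{\beta\text{ even}}(1+e^\beta+\dots+e^{(p-1)\beta})\prod_{\beta\text{ odd}}(1+\epsilon e^\beta),
\]
where $\beta$ runs over the weights of $\fa/\fp$. The weights of $\fa/w\fp$ are the $-\beta$, and $\tilde\nu+(p-1)\sum_{\text{even}}\beta+\sum_{\text{odd}}\beta$ is a lift of $-\nu$. With this lift, the second character is $\epsilon^k=\epsilon$ times the first. As $T_j$ has no zero weight on $V$, simple graded modules are determined by their one-dimensional highest weight spaces. So characters determine composition factors, and \eqref{eq:Pi} follows.
\end{proof}

In particular $\Omega=\fz^*$ whenever $\g$ has a component of type II.

\section{Proof of the criterion}\label{sec:proof}

By Premet's theorem \cite{Pr}, applied to the semisimple part of $\ev\g$, every $U_\chi(\g)$-module has dimension divisible by $p^{d_0/2}$. By Lemma~\ref{lem:delta}(a), the Super KW Property is therefore equivalent to
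\begin{equation}\label{eq:KW}
\lceil\delta_\chi(\g)/2\rceil\ge\lceil\rk_\chi(\od\g)/2\rceil\qquad\text{for all $\mu$ and $\chi$.}
\end{equation}

\subsection{The conditions are sufficient}
Assume (i) and (ii). Then $\lceil f/2\rceil$ and all the $r_\alpha$ are rational. Given $\mu$ and $\chi$, take $\la$ as in Proposition~\ref{prop:queer}. If $f(\la)\ge f(\wp\la)$, then \eqref{eq:add} and Proposition~\ref{prop:lower} give $\delta_\chi(\g)\ge\rk_\chi\od\g$.

Otherwise $f(\la)<f(\wp\la)\le\bar f(\la)$. By (i), $f(\wp\la)$ is even and equals $f(\la)+1$. So $\rk_\chi\od\fb$ is even and $\delta_\chi(\fb)\ge\rk_\chi\od\fb-1$. By (ii), $\mu\notin\Omega$. Proposition~\ref{prop:lower} now gives
\[
\delta_\chi(\g)\ge\rk_\chi\od\fb-1+\sum_j2\lceil\rk_\chi(V_j)/2\rceil ,
\]
which implies \eqref{eq:KW}.

\subsection{Condition (i) is necessary}
Assume \eqref{eq:KW}. Let $C$ be an irreducible closed cone whose generic point is good. For generic $\la\in C$, the first part of Lemma~\ref{lem:cone} gives $h(\wp\la)\ge h(\la)$ for $h=\lceil f/2\rceil$ and for every $h=r_\alpha$. On the other hand, Proposition~\ref{prop:good}, \eqref{eq:add} and \eqref{eq:KW} give $\lceil d(\wp\la)/2\rceil\le\lceil d(\la)/2\rceil$. By \eqref{eq:d},
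\begin{equation}\label{eq:equal}
r_\alpha(\wp\la)=r_\alpha(\la),\qquad\lceil f(\wp\la)/2\rceil=\lceil f(\la)/2\rceil\qquad\text{for generic }\la\in C .
\end{equation}

\begin{lemma}\label{lem:generic}
Let $h$ be $f$, or a function $r_\alpha$ of a non-periplectic component. Let $\Sigma\subset\ft^*$ be the annihilator of a subspace of $\fz$. Then the generic point of each irreducible component $C$ of $\Sigma\cap\{h\le k\}$ is good.
\end{lemma}

\begin{proof}
If $h$ does not involve $\la|_{\ft_j}$, then $C$ is stable under changing $\la$ on $\ft_j$ alone. So (G1) or (G2) holds generically for that $j$. A function $r_\alpha$ of $\psl(2|2)$ involves $\ft_j$ only through $h_\alpha$, so again the generic point is regular.

It remains to exclude that $\la_1=\la_2=-\la_3\ne0$ holds generically on $C$, for three indices of a queer component. If $h=r_\alpha$, this is impossible because $E_{11}-E_{22}$ is not proportional to any $E_{ii}+E_{ll}$ modulo scalars. If $h=f$, move $\la$ along the line $\la_2=-\la_3=b$, keeping the other coordinates and $\la|_\fz$ fixed. By \eqref{eq:rank}, applied to the isotropic vector $E_{22}-E_{33}\in H$, the value of $f$ is the same for all $b\ne0$. A generic point of $C$ lies on no other component, so the line lies in $C$. This contradicts $\la_1=\la_2$ on $C$.
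\end{proof}

By \eqref{eq:equal} and Lemmas~\ref{lem:generic} and~\ref{lem:cone}, the function $\lceil f/2\rceil$ and the $r_\alpha$ of the non-periplectic components are rational. For $\spe(n)$ with $n\neq4$, the nonzero $r_\alpha$ record whether $\la_i=\la_l$, so they are rational. For $\spe(4)$, let $C$ be the annihilator of $\ft_j+Kc$. This is the set where all the $r_\alpha$ of that component vanish, and its generic point is good. By \eqref{eq:equal}, $\wp(C)\subset C$. So $C$ is rational, and hence so are $Kc$ and the ranks of the matrices \eqref{eq:spe}. This proves (i).

\subsection{Condition (ii) is necessary}
Let $\la_0\in\ft^*$ restrict to an element of $\Omega$, contributed by a component $\fa_j$ of type II or special. Put $\Sigma=\ft^*$ in the first case and $\Sigma=\ell^\perp$ in the second; this is a rational subspace. Let $C$ be an irreducible component through $\la_0$ of $Z=\Sigma\cap\{f\le f(\la_0)\}$. Take a generic $\la\in C$, and put $\mu=\la|_\fz$. Then $\la$ is good by Lemma~\ref{lem:generic}. In the special case, $\mu$ and $\wp\mu$ lie in the set \eqref{eq:Omega}, by the first part of Lemma~\ref{lem:cone}.

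Let $\chi$ be given on $\fa_j$ by Proposition~\ref{prop:odd}, and let it agree with $\wp\la$ on $\fb$ and on the other components. Apply \eqref{eq:KW} to $\chi$, and bound $\delta_\chi(\g)$ from above by \eqref{eq:add} and Propositions~\ref{prop:good} and~\ref{prop:odd}. The number $\rk_\chi V_j$ is odd, and the terms $r_\alpha$ cancel by \eqref{eq:equal}. We obtain
\[
\lceil(f(\wp\la)+1)/2\rceil\le\lceil(f(\la)+1)/2\rceil .
\]
Together with \eqref{eq:equal}, this gives $f(\wp\la)\le f(\la)$. Thus $\wp(C)\subset Z$, and $C$ is a rational subspace by Lemma~\ref{lem:cone}. Hence $\langle\la_0\rangle\subset Z$ and $\bar f(\la_0)=f(\la_0)$. Since all the $r_\alpha$ are rational, $\bar d(\la_0)=d(\la_0)$. This completes the proof of Theorem~\ref{th:main}.

\section{The simple Lie superalgebras}\label{sec:simple}

\subsection{Types I and II}
We prove Corollary~\ref{cor:simple}. Here $\fz=0$, and in types I and II we have $f=0$. So the Property holds exactly when all the $r_\alpha$ are rational. For the special algebras this follows from Section~\ref{sec:special}. In the other cases it says that each odd coroot spans a rational line, which is clear for an algebra defined over $\Fp$. For $D(2,1;\alpha)$, the odd coroots are proportional to $(1+\alpha)h_1\pm h_2\pm\alpha h_3$, where the $h_i$ are the even coroots. They span rational lines if and only if $\alpha\in\Fp$.

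\subsection{The queer series}
For $\psq(n)$ we have $\ft^*=\{\la\in K^n\mid\sum\la_i=0\}$. The $r_\alpha$ are rational and $\Omega$ is empty. So the Property holds exactly when the sets $\{f\le k\}$ with $k$ even are unions of rational subspaces.

Here $f(\la)$ is the rank of $\sum\la_ix_i^2$ on the hyperplane $\sum x_i=0$. If some $\la_i$ vanishes, it is the number of nonzero coordinates. Otherwise it is $n-2$ if $\sum\la_i^{-1}=0$, and $n-1$ if not. Thus $\{f\le k\}$ is a union of rational subspaces for $k\ne n-2$, and
\[
\{f\le n-2\}=\{\la\in\ft^*\mid\sigma_{n-1}(\la)=0\},
\]
where $\sigma_{n-1}$ is the elementary symmetric polynomial of degree $n-1$. Hence the Property holds for odd $n$. It holds for $n=4$, because $\sigma_3=-(\la_1+\la_2)(\la_1+\la_3)(\la_2+\la_3)$ on $\ft^*$.

Suppose that this hypersurface contains a hyperplane $L$ of $\ft^*$. No $\la_i$ vanishes identically on $L$, since $\sigma_{n-1}$ restricts to $\prod_{l\ne i}\la_l$ on $\la_i=0$. So $\sum\la_i^{-1}=0$ on $L$. The poles must cancel, so each $\la_i|_L$ is proportional to another one. Then $n-2=\dim L\le n/2$, that is, $n\le4$. Hence the Property fails for even $n\ge6$, and Corollary~\ref{cor:simple} is proved.

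\begin{example}
The Super KW Property is not preserved by direct sums, and it can depend on a congruence on $p$. Let $\g=\psq(n)\oplus\osp(1|2)$, with $n\ge3$ and $p\nmid n$. Now $\Omega=\fz^*$, so the Property holds exactly when $\sigma_{n-1}$ is a product of rational linear forms on $\{\sum\la_i=0\}$. It therefore fails for all $n\ge5$, although both summands have it when $n$ is odd. For $n=3$ we have $\sigma_2=-(\la_1^2+\la_1\la_2+\la_2^2)$, so it holds if and only if $p\equiv1\pmod3$.
\end{example}

\begin{thebibliography}{WZ2}

\bibitem[AAH]{AAH} A. Aramova, L. Avramov and J. Herzog,
{\em Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. {\bf 352} (2000), 579--594.

\bibitem[BKN]{BKN} B. Boe, J. Kujawa and D. Nakano,
{\em Cohomology and support varieties for Lie superalgebras II}, Proc. London Math. Soc. {\bf 98} (2009), 19--44.

\bibitem[Ch]{Ch} S.-J. Cheng,
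{\em Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra {\bf 173} (1995), 1--43.

\bibitem[DS]{DS} M. Duflo and V. Serganova,
{\em On associated variety for Lie superalgebras}, arXiv:math/0509198.

\bibitem[El]{El} A. Elduque,
{\em Lie superalgebras with semisimple even part}, J. Algebra {\bf 183} (1996), 649--663.

\bibitem[GG]{GG} R. Gordon and E. Green,
{\em Graded Artin algebras}, J. Algebra {\bf 76} (1982), 111--137.

\bibitem[J1]{J1} J. Jantzen,
{\em Low-dimensional representations of reductive groups are semisimple}, Algebraic groups and Lie groups, 255--266, Cambridge Univ. Press, 1997.

\bibitem[J2]{J2} J. Jantzen,
{\em Nilpotent orbits in representation theory}, Progr. Math. {\bf 228}, 1--211, Birkh\"auser, 2004.

\bibitem[Kac]{Kac} V. Kac,
{\em Lie superalgebras}, Adv. Math. {\bf 26} (1977), 8--96.

\bibitem[PeS]{PeS} I. Penkov and V. Serganova,
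{\em Generic irreducible representations of finite-dimensional Lie superalgebras}, Internat. J. Math. {\bf 5} (1994), 389--419.

\bibitem[Pr]{Pr} A. Premet,
{\em Irreducible representations of Lie algebras of reductive groups and the Kac--Weisfeiler conjecture}, Invent. Math. {\bf 121} (1995), 79--117.

\bibitem[PS]{PS} A. Premet and S. Skryabin,
{\em Representations of restricted Lie algebras and families of associative $\mathcal L$-algebras}, J. Reine Angew. Math. {\bf 507} (1999), 189--218.

\bibitem[Se]{Se} V. Serganova,
{\em Quasireductive supergroups}, Contemp. Math. {\bf 544} (2011), 141--159.

\bibitem[Shi]{Shi} Y. Shi,
{\em Simple modules of restricted Lie algebras}, arXiv:2612.08351.

\bibitem[WZ1]{WZ1} W. Wang and L. Zhao,
{\em Representations of Lie superalgebras in prime characteristic I}, Proc. London Math. Soc. {\bf 99} (2009), 145--167; arXiv:0808.0046.

\bibitem[WZ2]{WZ2} W. Wang and L. Zhao,
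{\em Representations of Lie superalgebras in prime characteristic II: the queer series}, J. Pure Appl. Algebra {\bf 215} (2011), 2515--2532.

\bibitem[WK]{KW} B. Weisfeiler and V. Kac,
{\em On irreducible representations of Lie $p$-algebras}, Funct. Anal. Appl. {\bf 5} (1971), 111--117.

\bibitem[ZS]{ZS} Y. Zeng and B. Shu,
{\em Finite $W$-superalgebras and the dimensional lower bounds for the representations of basic Lie superalgebras}, arXiv:1412.6805.

\bibitem[Zh]{Zh} L. Zhao,
{\em Representations of Lie superalgebras in prime characteristic III}, Pacific J. Math. {\bf 248} (2010), 493--510.

\end{thebibliography}
\end{document}
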